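\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\def \OO {\mathcal{O}}
\def \FF {\mathcal{F}}
\def \JJ {\mathcal{J}}
\def \P {\mathbb{P}}
\def \Q {\mathbb{Q}}
\def \Z {\mathbb{Z}}
\def \Aut {\mathrm{Aut}}
\def \Bir {\mathrm{Bir}}
\def \Br {\mathrm{Br}}
\def \GL {\mathrm{GL}}
\def \Tr {\mathrm{Tr}}
\def \Nm {\mathrm{N}}
\def \td {\mathrm{td}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title[Birational automorphisms of finite order]
{Severi--Brauer varieties and birational automorphisms of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the primes that occur as orders of birational automorphisms
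of Severi--Brauer varieties in characteristic zero whose degree and period
equal a given power of an odd prime $p$. They are $p$ and the primes
congruent to $1$ modulo $p$, so all finite groups acting birationally on
such varieties have odd order.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Severi--Brauer varieties are the twisted forms of projective spaces. Such a
variety $X$ of dimension $q-1$ over a field $k$ corresponds to a central
simple $k$-algebra $A$ of dimension $q^2$. The number $q$ is called the
\emph{degree} of $X$, and the order of the class of $A$ in the Brauer group
$\Br(k)$ is called the \emph{period} of~$X$ (see \cite[Chapter~5]{GS}). One
says that $X$ is \emph{non-trivial} if $X\not\cong\P^{q-1}$. When $q$ is a
prime, this means that the period equals the degree.

Throughout the paper all fields have characteristic zero, $p$ is an odd
prime, and $\zeta_m$ is a primitive $m$-th root of unity. We call a positive
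integer \emph{admissible} if each of its prime divisors is congruent to $1$
modulo~$p$.

Since $\Aut(X)\cong A^*/k^*$, finite groups of biregular automorphisms can be
studied by means of division algebras. Shramov and Vologodsky proved that
they have bounded order if $A$ is a division algebra and $k$ contains all
roots of unity (see \cite{SV}). Savelyeva classified the finite groups acting
biregularly on non-trivial Severi--Brauer varieties of degree $p$
(see \cite{Sav}). The following construction is standard.

\begin{example}[{cf.~\cite{Sh21}, \cite{Sav}}]
\label{example:cyclic}
Let $q=p^a$ with $a\ge 1$, and let $n$ be admissible. Choose an integer $d$
such that $d^p\equiv 1\pmod n$ and $d-1$ is coprime to~$n$. Let $\sigma$ be
the automorphism of the field $E=\Q(\zeta_{p^2},\zeta_n)(x_1,\ldots,x_q)$
that fixes $\zeta_{p^2}$, sends $\zeta_n$ to $\zeta_n^d$, and sends $x_i$ to
$x_{i+1}$, with indices taken modulo~$q$. Put $k=E^{\sigma}(t)$, and let $A$
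be the cyclic algebra $(E(t)/k,\sigma,t)$. The order at $t=0$ of any norm from
$E(t)$ to $k$ is divisible by $q$, so both the degree and the period of $A$
equal~$q$. The element
$$
u=\zeta_n\sum_{i=1}^{q}\zeta_p^{-i}x_i
$$
satisfies $\sigma(u)/u=\zeta_p\zeta_n^{d-1}$. Hence it gives an automorphism
of order $pn$ of the corresponding Severi--Brauer variety.
\end{example}

The group $\Bir(X)$ of birational automorphisms is much larger than
$\Aut(X)$. Its finite subgroups are understood in dimension two.

\begin{example}
\label{example:surfaces}
Shramov proved that a finite group acting faithfully and birationally on a
non-trivial Severi--Brauer surface has odd order, and that this order is at
most $27$ if $k$ contains all roots of unity (see \cite{Sh20}). Later he
classified these groups (see \cite{Sh21}). In particular, the primes dividing
their orders are $3$ and the primes congruent to $1$ modulo~$3$. The case
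$k=\Q$ was settled by Vikulova (see \cite{Vik}).
\end{example}

The proofs of these results rely on the classification of the del Pezzo
surfaces birational to a Severi--Brauer surface. No such classification is
available in higher dimensions. To our knowledge it was not known there which
primes occur, or even whether $\Bir(X)$ can contain an involution when $X$ is
non-trivial of degree~$p\ge 5$. Our main result is the following

\begin{theorem}
\label{theorem:main}
Let $q=p^a$ with $a\ge 1$, and let $\ell$ be a prime. There exists a
Severi--Brauer variety $X$ of degree $q$ and period $q$ over some field $k$
with a birational automorphism of order $\ell$ if and only if $\ell=p$ or
$\ell\equiv 1\pmod p$. Moreover, if $\ell\ne p$, then for every such $X$ the
period of $X_{k(\zeta_\ell)}$ is less than~$q$.
\end{theorem}

By the Feit--Thompson theorem \cite{FT}, this gives

\begin{corollary}
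\label{corollary:odd}
If $X$ has degree $p^a$ and period $p^a$, then every finite subgroup of
$\Bir(X)$ has odd order, and hence is solvable.
\end{corollary}

For varieties of degree $p$ we can also bound the power of $p$ that divides
the order of a birational automorphism. This bound holds for a wider class of
varieties, which includes all non-trivial Severi--Brauer varieties of
degree~$p$.

\begin{theorem}
\label{theorem:p-part}
Let $X$ be a smooth projective geometrically rationally connected variety of
dimension $p-1$ over $k$. Suppose that the degree of every closed point of $X$
is divisible by~$p$. Then every element of finite order in $\Bir(X)$ has order
$n$, $pn$ or $p^2n$ for some admissible~$n$. The last case is possible only if
$X_{k(\zeta_{p^2})}$ has a closed point of degree coprime to~$p$.
\end{theorem}

Together with Example~\ref{example:cyclic}, this shows that over fields
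containing $\zeta_{p^2}$ the finite orders of birational automorphisms of
non-trivial Severi--Brauer varieties of degree $p$ are exactly the numbers $n$
and $pn$ with $n$ admissible. We also obtain an explicit bound.

\begin{corollary}
\label{corollary:bound}
Let $X$ be a Severi--Brauer variety of degree $p$ that is non-trivial over
$k(\zeta_m)$ for every~$m$. Then every finite subgroup of $\Bir(X)$ has
exponent dividing $p$ and order at most $p^{p(p+1)/2}$.
\end{corollary}

We do not obtain a full classification of the finite subgroups of $\Bir(X)$.
It must differ from the biregular one, since
Appendix~\ref{section:example} gives a birational action of $(\Z/p\Z)^3$,
and this group is absent from the list in~\cite{Sav}. For $p=3$ both parts of
the next question have a negative answer by~\cite{Sh21}.

\begin{question}
\label{question:open}
Let $X$ be a non-trivial Severi--Brauer variety of degree $p\ge 5$. Can
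$\Bir(X)$ contain an element of order $p^2$? Can it contain a subgroup of
order~$p^4$?
\end{question}

The proofs use the Lefschetz formula, which writes the number $1$ as a
combination of Euler characteristics of sheaves on the fixed locus. A
Hilbert polynomial argument shows that these Euler characteristics are
divisible by~$p$, and it remains to control the coefficients. The technique of
restricting a Hilbert polynomial by the possible dimensions of representations
was used by Cheltsov and Shramov for subvarieties invariant under a finite
group (see \cite{CS-sporadic}). Our Lemma~\ref{lemma:Hilbert} is modelled on
their treatment of Heisenberg groups in prime dimension
(see \cite{CS-Crelle}), and its case $q=p$ also follows from~\cite{ELW}.
Divisibility of Euler characteristics and Chern numbers was applied to actions
of $p$-groups in \cite{Haution}, \cite{Xu} and~\cite{KZ}.

We prove Theorem~\ref{theorem:main} in Section~\ref{section:coprime}.
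Theorem~\ref{theorem:p-part} and Corollary~\ref{corollary:bound} are proved in
Section~\ref{section:p-part}.

\section{Orders coprime to $p$}
\label{section:coprime}

In this section we deduce Theorem~\ref{theorem:main} from the following form
of the Lefschetz formula.

\begin{theorem}[{\cite{AS}, \cite{Donovan}}]
\label{theorem:Lefschetz}
Let $Y$ be a smooth projective variety over an algebraically closed field, and
let $g$ be an automorphism of $Y$ of finite order. Then the fixed locus $Y^g$
is smooth. For a connected component $W$ of $Y^g$, write its conormal bundle
as a sum $\bigoplus_{\lambda\ne 1}N_\lambda$ of eigenbundles of~$g^*$. Let
$-x_1,\ldots,-x_r$ be the Chern roots of the bundles $N_\lambda$, and let
$\lambda_i$ be the eigenvalue corresponding to~$x_i$. Put
\begin{equation}
\label{eq:contribution}
c(W)=\int_W\td(W)\prod_{i=1}^{r}\big(1-\lambda_ie^{-x_i}\big)^{-1}.
\end{equation}
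Then
$$
\sum_{i}(-1)^i\,\Tr\big(g^*\mid H^i(Y,\OO_Y)\big)=\sum_{W}c(W).
$$
\end{theorem}

Let $X$ be a smooth projective geometrically rationally connected variety over
$k$, and let $G$ be a finite subgroup of $\Bir(X)$. Consider the closure of
the image of the rational map
$$
X\dashrightarrow\prod_{h\in G}X,\qquad x\mapsto\big(h(x)\big)_{h\in G}.
$$
It maps birationally onto $X$, and $G$ acts on it by permuting the factors.
An equivariant resolution of singularities (see \cite[Chapter~3]{Kollar})
gives a smooth projective variety $Y$ with a faithful biregular action of $G$
and a birational morphism $f\colon Y\to X$. We call $Y$ a
\emph{regularization} of~$G$.

Let $g\in G$ have order $m>1$, and let $k'$ be an extension of $k$ containing
$\zeta_m$. For every connected component $W$ of $Y^g_{k'}$, the bundles
$N_\lambda$ are defined over~$k'$. Thus \eqref{eq:contribution} defines a
number $c(W)\in\Q(\zeta_m)\subset k'$, where the integral is the degree of a
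zero-cycle over~$k'$. Since $Y$ is geometrically rationally connected, one has
$H^i(Y,\OO_Y)=0$ for $i>0$. Applying Theorem~\ref{theorem:Lefschetz} over the
algebraic closure of $k'$, we get
\begin{equation}
\label{eq:one}
\sum_{W}c(W)=1,
\end{equation}
where $W$ runs over the connected components of $Y^g_{k'}$. All of them have
dimension less than $\dim(X)$, because $g\ne 1$ and $Y$ is geometrically
irreducible.

\begin{lemma}
\label{lemma:Hilbert}
Let $X$ be a Severi--Brauer variety of degree $q=p^a$ and period $q$ over a
field~$k$. Let $W$ be a projective $k$-scheme of dimension at most $q-2$ with
a morphism $f\colon W\to X$. Then $\chi(W,\FF)$ is divisible by $p$ for every
coherent sheaf $\FF$ on~$W$.
\end{lemma}

\begin{proof}
Identify $X_{\bar{k}}$ with $\P^{q-1}_{\bar{k}}$, and put
$$
H(j)=\chi\big(W_{\bar{k}},\FF_{\bar{k}}\otimes f^*\OO(-j)\big).
$$
This is a polynomial in $j$ of degree at most $q-2$, and $H(0)=\chi(W,\FF)$.

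Let $A$ be the algebra corresponding to~$X$. There is a vector bundle $\JJ$ on
$X$ such that $\JJ_{\bar{k}}\cong\OO(-1)^{\oplus q}$, and such that $A$ or its
opposite acts on $\JJ$ (see \cite[\S8.4]{Quillen}). Replacing $A$ by its
opposite if necessary, we see that for $j\ge 1$ the space
$$
H^i\big(W,\FF\otimes f^*\JJ^{\otimes j}\big)
$$
is a module over the central simple algebra $A^{\otimes j}$ of degree~$q^j$.
Hence its dimension over $k$ is divisible by $q^jd_j$, where $d_j$ is the
index of $A^{\otimes j}$. On the other hand, this dimension equals
$$
q^j\cdot h^i\big(W_{\bar{k}},\FF_{\bar{k}}\otimes f^*\OO(-j)\big).
$$
Therefore $d_j$ divides $H(j)$.

The period of $A$ is $q$, so for $1\le j\le q-1$ the class of $A^{\otimes j}$
is a non-zero element of $\Br(k)$ of $p$-power order. Thus $p$ divides $d_j$,
and hence $H(j)$, for all these~$j$. The finite difference of order $q-1$ of
the polynomial $H$ vanishes, that is,
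$$
\sum_{j=0}^{q-1}(-1)^j\binom{q-1}{j}H(j)=0.
$$
It follows that $p$ divides $H(0)$.
\end{proof}

\begin{lemma}
\label{lemma:K-theory}
Suppose that the order of $g$ is a prime $\ell$, and put
$R=\Z[\zeta_\ell,1/\ell]$. Then for every connected component $W$ of
$Y^g_{k'}$ the number $c(W)$ is an $R$-linear combination of Euler
characteristics of vector bundles on~$W$.
\end{lemma}

\begin{proof}
Consider the element
$$
\Lambda=\prod_{\lambda\ne 1}\ \sum_{i\ge 0}(-\lambda)^i
\Big[\bigwedge\nolimits^iN_\lambda\Big]\in K_0(W)\otimes R.
$$
Its rank is $u=\prod_{i=1}^r(1-\lambda_i)$. Each $1-\lambda_i$ divides $\ell$
in $\Z[\zeta_\ell]$, so $u$ is a unit of~$R$. The difference $\Lambda-u$ is an
$R$-linear combination of classes of rank zero. Such classes are nilpotent,
and thus $\Lambda$ is invertible in $K_0(W)\otimes R$. The Chern character of
$\Lambda$ is $\prod_i(1-\lambda_ie^{-x_i})$. Hence the
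Hirzebruch--Riemann--Roch theorem gives $c(W)=\chi(W,\Lambda^{-1})$, where
$\chi$ is extended $R$-linearly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Example~\ref{example:cyclic}, the prime $p$ and all primes congruent to $1$
modulo $p$ occur.

Conversely, let $X$ have degree $q$ and period $q$, and let $g\in\Bir(X)$ have
prime order $\ell\ne p$. Let $Y$ be a regularization of $\langle g\rangle$,
and put $k'=k(\zeta_\ell)$. Suppose that $X_{k'}$ still has period~$q$. Every
connected component $W$ of $Y^g_{k'}$ has dimension at most $q-2$ and maps to
$X_{k'}$. By Lemmas~\ref{lemma:Hilbert} and~\ref{lemma:K-theory}, we have
$c(W)\in pR$. Now \eqref{eq:one} shows that $p$ is invertible in
$R=\Z[\zeta_\ell,1/\ell]$, which is false.

So the period of $X_{k'}$ is less than~$q$. An extension of degree coprime to
$p$ induces an injection on the $p$-primary parts of the Brauer groups. Hence
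$p$ divides $[k':k]$, which in turn divides $\ell-1$.
\end{proof}

\section{Orders divisible by $p$}
\label{section:p-part}

Let $X$ be as in Theorem~\ref{theorem:p-part}. Let $g\in\Bir(X)$ have finite
order $m>1$, and let $Y$ be a regularization of $\langle g\rangle$. As before,
let $k'$ be an extension of $k$ containing~$\zeta_m$. Fix an extension $\nu$
of the $p$-adic valuation to $\Q(\zeta_m)$, normalized by $\nu(p)=1$. For a
root of unity $\lambda\ne 1$ one has
\begin{equation}
\label{eq:valuation}
\nu(1-\lambda)=
\begin{cases}
\dfrac{1}{p^{s-1}(p-1)} & \text{if $\lambda$ has order $p^s$},\\[2mm]
0 & \text{if the order of $\lambda$ is coprime to $p$}.
\end{cases}
\end{equation}

We will use two elementary facts. First, the group $\langle g\rangle$ acts
faithfully on the tangent space at any fixed point. So if $m$ is a prime
power, then on every component of the fixed locus one of the eigenvalues
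$\lambda_i$ has order~$m$. Second, the divisibility by $p$ of the degrees of
all closed points is preserved by field extensions of degree coprime to $p$,
and it passes from $X$ to every variety that maps to~$X$.

\begin{lemma}
\label{lemma:valuation}
Let $W$ be a connected component of $Y^g_{k'}$. Let $e\ge 0$ be an integer
such that $p^e$ divides the degree over $k'$ of every closed point of~$W$.
\begin{itemize}
\item[(i)] If $m$ is coprime to $p$, then $\nu(c(W))\ge e$.
\item[(ii)] If $m=p^s$ with $s\ge 2$, then $\nu(c(W))>e-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $d=\dim(W)$, so that $d\le p-2$ and $r+d=p-1$. The coefficients of the
series
$$
\frac{1-e^{-x}}{x}=\sum_{j\ge 0}\frac{(-x)^j}{(j+1)!}
$$
are $p$-integral in degrees at most $p-2$. The same then holds for
$1-e^{-x}$, and for the series $x/(1-e^{-x})$ that defines the Todd class.
Furthermore,
$$
\frac{1}{1-\lambda e^{-x}}=
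\sum_{j\ge 0}\frac{(-\lambda)^j(1-e^{-x})^j}{(1-\lambda)^{j+1}},
$$
and the $j$-th summand is divisible by~$x^j$.

Substitute these expansions into~\eqref{eq:contribution}. The part of degree
$d$ of the integrand is symmetric in the Chern roots of each of the bundles
$T_W$ and~$N_\lambda$. Thus it is a polynomial in their Chern classes whose
coefficients have valuation at least $-b$, where
$$
b=\sum_{i=1}^{r}\nu(1-\lambda_i)+d\cdot\max_i\nu(1-\lambda_i).
$$
The integral of a monomial of degree $d$ in these Chern classes is the degree
of a zero-cycle on $W$, so it is divisible by~$p^e$. Therefore
$\nu(c(W))\ge e-b$.

In case (i) we have $b=0$ by~\eqref{eq:valuation}. In case (ii) all the
numbers $\nu(1-\lambda_i)$ are at most $1/(p-1)$. At least one of them is
strictly smaller, because some $\lambda_i$ has order~$p^s$. Hence
$$
b<\frac{r+d}{p-1}=1,
$$
as required.
\end{proof}

\begin{lemma}
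\label{lemma:p2}
Suppose that the degree of every closed point of $X_{k(\zeta_{p^2})}$ is
divisible by~$p$. Then $\Bir(X)$ has no elements of order~$p^2$.
\end{lemma}

\begin{proof}
Suppose that $m=p^2$, and put $k'=k(\zeta_{p^2})$. By
Lemma~\ref{lemma:valuation}(ii) with $e=1$, every summand in \eqref{eq:one}
has positive valuation. This is impossible.
\end{proof}

Without the assumption of Lemma~\ref{lemma:p2}, the fixed locus may acquire
rational points over the field generated by the eigenvalues. In this case the
required divisibility comes from the Galois action.

\begin{lemma}
\label{lemma:p3}
The group $\Bir(X)$ has no elements of order~$p^3$.
\end{lemma}

\begin{proof}
Suppose that $m=p^3$. Since $[k(\zeta_p):k]$ is coprime to $p$, we may assume
that $\zeta_p\in k$. The element $g^p$ has order $p^2$, so
$\zeta_{p^2}\notin k$ by Lemma~\ref{lemma:p2}.

Put $\zeta=\zeta_{p^3}$ and $k'=k(\zeta)$, and let $\Gamma$ be the Galois
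group of $k'/k$. It is a subgroup of the cyclic group
$\mathrm{Gal}(\Q(\zeta)/\Q(\zeta_p))$ of order $p^2$, and it acts
non-trivially on~$\zeta_{p^2}$. Hence it is the whole group.

The group $\Gamma$ permutes the connected components of $Y^g_{k'}$. Since $g$
is defined over $k$, an element $\gamma\in\Gamma$ takes the bundle $N_\lambda$
on $W$ to the bundle $N_{\gamma(\lambda)}$ on $\gamma(W)$. It preserves
degrees of zero-cycles, so
$$
c\big(\gamma(W)\big)=\gamma\big(c(W)\big).
$$
If $\gamma(W)=W$, then $\gamma$ permutes the set
$\{\lambda_1,\ldots,\lambda_r\}$. This set has fewer than $p$ elements and the
order of $\gamma$ is a power of $p$, so $\gamma$ fixes every~$\lambda_i$. One
of them has order $p^3$, and thus $\gamma=1$. We conclude that $\Gamma$
permutes the components freely.

Now \eqref{eq:one} takes the form
$$
\sum_{W}\Tr_{\Q(\zeta)/\Q(\zeta_p)}\big(c(W)\big)=1,
$$
where $W$ runs over representatives of the $\Gamma$-orbits. The valuation ring
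of $\nu$ is $\Z_{(p)}[\zeta]$, so Lemma~\ref{lemma:valuation}(ii) with $e=0$
gives $c(W)\in p^{-1}\Z_{(p)}[\zeta]$. The trace of $\zeta^i$ equals
$p^2\zeta^i$ if $p^2$ divides $i$, and vanishes otherwise. Hence the left-hand
side lies in $p\Z_{(p)}[\zeta_p]$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:p-part}]
Suppose that $m$ is a prime $\ell\ne p$ with $\ell\not\equiv 1\pmod p$. Then
$k'=k(\zeta_\ell)$ has degree coprime to $p$ over~$k$. So
Lemma~\ref{lemma:valuation}(i) applies with $e=1$, and this
contradicts~\eqref{eq:one}. Therefore every element of finite order in
$\Bir(X)$ has order $p^sn$ with $n$ admissible. The assertions about $s$ are
Lemmas~\ref{lemma:p2} and~\ref{lemma:p3}.
\end{proof}

To pass from the exponent of a group to its order, we need the following

\begin{theorem}[{\cite{KZ}}]
\label{theorem:KZ}
If $(\Z/p\Z)^s$ acts faithfully on a smooth projective rationally connected
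variety $Y$ over an algebraically closed field of characteristic zero, then
$s\le\frac{p}{p-1}\dim(Y)$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{corollary:bound}]
Let $G$ be a finite subgroup of $\Bir(X)$. It is a $p$-group by the last
assertion of Theorem~\ref{theorem:main}, and its exponent divides $p$ by
Lemma~\ref{lemma:p2}. Let $B$ be maximal among the normal abelian subgroups
of~$G$. Then $B\cong(\Z/p\Z)^s$, and Theorem~\ref{theorem:KZ} applied to a
regularization of $B$ gives $s\le p$. Since $G$ is a $p$-group, $B$ coincides
with its centralizer in~$G$. Thus $G/B$ embeds into a Sylow $p$-subgroup of
$\GL_s(\mathbb{F}_p)$, and
$$
|G|\le p^{s}\cdot p^{s(s-1)/2}\le p^{p(p+1)/2},
$$
as required.
\end{proof}

\appendix
\section{A birational action of $(\Z/p\Z)^3$}
\label{section:example}

Here we extend to all odd primes the action of $(\Z/3\Z)^3$ on a diagonal
cubic surface that appears in~\cite{Sh21}.

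Suppose that $\zeta_p\in k$. Let $K=k(\theta)$ be an extension of degree $p$
with $\theta^p\in k$, and let $\sigma$ be its automorphism with
$\sigma(\theta)=\zeta_p\theta$. Write $\Nm$ and $\Tr$ for the norm and the
trace of $K/k$. Suppose that $\alpha\in k^*$ is not a norm from~$K$. Then the
Severi--Brauer variety $X$ of the cyclic algebra $(K/k,\sigma,\alpha)$ is
non-trivial.

\begin{lemma}
The group $\Bir(X)$ contains $(\Z/p\Z)^3$.
\end{lemma}

\begin{proof}
Regard $K$ as an affine space over~$k$. The variety $X$ is birational to the
hypersurface $T=\{\Nm(t)=\alpha\}$ in this space (see \cite{Amitsur}). Let $U$
be the span of $\theta,\ldots,\theta^{p-1}$, which is the kernel of $\Tr$, and
let $U'$ be the span of $1$ and~$\theta$. Consider the hypersurface
$$
Y=\big\{\Nm(z)=\alpha\Nm(w)\big\}\subset\P(U\oplus U')\cong\P^p,
$$
where $z\in U$ and $w\in U'$. The forms $\Nm|_U$ and $\Nm|_{U'}$ have no
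multiple factors. Hence the singular locus of $Y$ is a proper closed subset of
the linear space $\{w=0\}\cong\P^{p-2}$, so $Y$ is geometrically irreducible.

The map $(z:w)\mapsto z/w$ from $Y$ to $T$ is birational. Indeed, for a
general $t\in T$ the equation $\Tr(tw)=0$ has a unique solution $w\in U'$ up
to scaling, namely
$$
w=\Tr(t\theta)-\Tr(t)\,\theta.
$$
Over $\bar{k}$ the algebra $K$ becomes $\bar{k}^p$. The coordinates of $w$ are
then the non-zero linear forms $\sum_jt_j(\theta_j-\theta_i)$, and none of
them vanishes identically on $T=\{t_1\cdots t_p=\alpha\}$. So $w$ is
invertible for a general $t$, and $t\mapsto(tw:w)$ is the inverse map.

The three transformations
$$
(z:w)\mapsto(\zeta_pz:w),\qquad
(z:w)\mapsto(\sigma(z):w),\qquad
(z:w)\mapsto(z:\sigma(w))
$$
preserve $Y$, commute, and have order~$p$. The product of their powers with
exponents $a$, $b$ and $c$ has eigenvalues $\zeta_p^{a+bi}$ on $U$, where
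$1\le i\le p-1$, and eigenvalues $1$ and $\zeta_p^c$ on~$U'$. Since $p\ge 3$,
it is a scalar only if $p$ divides $a$, $b$ and~$c$. The hypersurface $Y$ is
geometrically irreducible and is not contained in a hyperplane, so these
transformations generate a faithful action of $(\Z/p\Z)^3$ on~$Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amitsur}
S.\,A.\,Amitsur,
\emph{Generic splitting fields of central simple algebras},
Ann. of Math. \textbf{62} (1955), 8--43.

\bibitem{AS}
M.\,Atiyah, I.\,Singer,
\emph{The index of elliptic operators. III},
Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{CS-sporadic}
I.\,Cheltsov, C.\,Shramov,
\emph{Sporadic simple groups and quotient singularities},
Izv. Math. \textbf{77} (2013).

\bibitem{CS-Crelle}
I.\,Cheltsov, C.\,Shramov,
\emph{Weakly-exceptional singularities in higher dimensions},
J. Reine Angew. Math. \textbf{689} (2014), 201--241.

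\bibitem{Donovan}
P.\,Donovan,
\emph{The Lefschetz--Riemann--Roch formula},
Bull. Soc. Math. France \textbf{97} (1969), 257--273.

\bibitem{ELW}
H.\,Esnault, M.\,Levine, O.\,Wittenberg,
\emph{Index of varieties over Henselian fields and Euler characteristics of
coherent sheaves},
J. Algebraic Geom. \textbf{24} (2015), 693--718.

\bibitem{FT}
W.\,Feit, J.\,Thompson,
\emph{Solvability of groups of odd order},
Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem{GS}
P.\,Gille, T.\,Szamuely,
\emph{Central simple algebras and Galois cohomology},
Cambridge University Press, 2006.

\bibitem{Haution}
O.\,Haution,
\emph{Fixed point theorems involving numerical invariants},
Compos. Math. \textbf{155} (2019), 260--288.

\bibitem{Kollar}
J.\,Koll\'ar,
\emph{Lectures on resolution of singularities},
Princeton University Press, 2007.

\bibitem{KZ}
J.\,Koll\'ar, Z.\,Zhuang,
\emph{Essential dimension of isogenies},
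preprint (2024).

\bibitem{Quillen}
D.\,Quillen,
\emph{Higher algebraic $K$-theory. I},
Lecture Notes in Math. \textbf{341} (1973), 85--147.

\bibitem{Sav}
A.\,Savelyeva,
\emph{Finite subgroups of automorphism groups of Severi--Brauer varieties},
preprint (2021).

\bibitem{Sh20}
C.\,Shramov,
\emph{Birational automorphisms of Severi--Brauer surfaces},
Sb. Math. \textbf{211} (2020), 466--480.

\bibitem{Sh21}
C.\,Shramov,
\emph{Finite groups acting on Severi--Brauer surfaces},
Eur. J. Math. \textbf{7} (2021), 591--612.

\bibitem{SV}
C.\,Shramov, V.\,Vologodsky,
\emph{Boundedness for finite subgroups of linear algebraic groups},
Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{Vik}
A.\,Vikulova,
\emph{Birational automorphism groups of Severi--Brauer surfaces over the field
of rational numbers},
Int. Math. Res. Not. (2024).

\bibitem{Xu}
J.\,Xu,
\emph{A remark on the rank of finite $p$-groups of birational automorphisms},
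C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 827--829.

\end{thebibliography}

\end{document}
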